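\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^{s}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Fractional Lane--Emden--Serrin equation via a contact point]
{Fractional Lane--Emden--Serrin equation: local behavior via a contact point, and singular Yamabe metrics via monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated singularity of a positive solution to the fractional Lane--Emden--Serrin equation is either removable or has a universal expansion whose second term contains a double logarithm. We give a short proof of this theorem of Chan and DelaTorre, with the sharper remainder of L\"u and Xu. The normalized solution is touched from above by an explicit function, and one estimate, evaluated at the contact point, settles the alternative. No Harnack inequality and no preliminary knowledge of the logarithmic rate are needed.

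The same kernel computation provides a pair of barriers for the $\frac12$-Yamabe equation. Their existence theorem for complete metrics singular along a submanifold of dimension $(n-1)/2$ then follows by monotone iteration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
We consider positive solutions to
\begin{equation}\label{eq:LES}
\Ds u=u^p\quad\text{in }B_1\setminus\{0\}\subset\R^N,
\qquad s\in(0,1),\quad N>2s,\quad p=\tfrac{N}{N-2s},
\end{equation}
and to its geometric counterpart
\begin{equation}\label{eq:Yamabe}
(-\Delta)^{\frac12}u=u^{\frac{n+1}{n-1}}\quad\text{in }\R^n\setminus\Sigma,
\qquad \dim\Sigma=\tfrac{n-1}{2}.
\end{equation}
Both were studied by Chan and DelaTorre \cite{CD}. This paper contains:
\begin{itemize}
\item A short proof of their main theorem, the classification of the singularities of \eqref{eq:LES} up to the second order (Theorem~\ref{thm:main}).
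\item A short construction of their singular solutions to \eqref{eq:Yamabe} (Theorem~\ref{thm:Yamabe}).
\end{itemize}
The statements are known; the contribution lies in the proofs. The Liouville and Dirichlet results of \cite{CD} are not discussed.

\subsection{Organization}
Sections~\ref{sec:LES}--\ref{sec:geom} review earlier work and compare the methods, and Section~\ref{sec:results} states the results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class}, with two standard facts verified in the appendices. Theorem~\ref{thm:Yamabe} is proved in Section~\ref{sec:Yamabe}, which is not needed for the classification.

\subsection{Notations}
\begin{itemize}
\item $\alpha=N-2s$ and $m=\frac{N-2s}{2s}$. Thus $\alpha p=N$ and $p=1+\frac1m$.
\item $\gamma|x|^{-\alpha}$ is the fundamental solution of $\Ds$ in $\R^N$, and
\[
\gamma=\frac{\Gamma(\alpha/2)}{4^s\pi^{N/2}\Gamma(s)},\qquad
\kappa=\gamma|\bS^{N-1}|=\frac{2^{1-2s}\Gamma(\alpha/2)}{\Gamma(N/2)\Gamma(s)}.
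\]
\item With $\psi=\Gamma'/\Gamma$, which is increasing on $(0,\infty)$,
\begin{equation}\label{eq:beta}
\beta=\frac\kappa2\Bigl[\psi(1)-\psi(s)+\psi\bigl(\tfrac N2\bigr)-\psi\bigl(\tfrac\alpha2\bigr)\Bigr]>0.
\end{equation}
\item $L^1_{2s}=L^1(\R^N,(1+|x|)^{-N-2s}dx)$.
\item $C$ and $c$ are positive constants. They may depend on $N$, $s$ and the given solution or submanifold, but not on the parameters $r$, $T$, $\eps$ below.
\end{itemize}

\section{The Lane--Emden--Serrin equation}\label{sec:LES}

\subsection{The classical equation}
For $s=1$, Aviles \cite{Aviles} found the leading term of a singular solution. A double logarithm appears in V\'eron's work \cite{Veron} on the equation with absorption. Ma and Zang \cite{MZ} obtained a three-term expansion, also for quasilinear systems.

\subsection{The fractional equation}
Two-sided bounds for $s\in(0,1)$ are due to Wei and Wu \cite{WW} and to Chen and Hajaiej \cite{CH}. Chan and DelaTorre \cite{CD} discovered that the mass $\int_{B_r}u^p$ asymptotically solves a first order ODE. They start from a Harnack inequality, prove the sharp upper bound, obtain the lower bound by continuation, and linearize to reach the second order.

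The closest work is that of L\"u and Xu \cite{LX}, who treat all $s\in(0,\frac N2)$ and already avoid the Harnack inequality. After the integral representation, their proof has four stages:
\begin{enumerate}
\item a quantitative pointwise bound by the sum of the mass and a tail term;
\item a Riccati equation for the proportion of the tail in this sum, which gives the alternative;
\item the leading order, by splitting the potential into three regions;
\item a second expansion of the potential, with errors controlled by the rate found in (3), followed by the integration of the ODE.
\end{enumerate}
Here (1) is reduced to the qualitative fact $|x|^\alpha u\to0$, and (2) and (3) are not needed. The estimate on which (4) rests is proved at the outset, in a form that presupposes no rate (Lemma~\ref{lem:key}). Evaluating it at one point gives the alternative. The ODE for the mass is the idea of \cite{CD}. The subtracted kernel, the evaluation of $\beta$ and the last substitution are as in \cite[Section~4]{LX}.

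\section{Geometric motivation}\label{sec:geom}

Schoen and Yau \cite{SY} showed that the singular set of a complete conformal metric of constant positive scalar curvature on a domain of $\bS^n$ has dimension at most $\frac{n-2}2$. Examples were constructed by Pacard \cite{Pacard} in the extremal dimension (see also \cite{CD1}) and by Mazzeo and Pacard \cite{MP} below it. For the fractional problem, dimensions below $\frac{n-2s}2$ are treated in \cite{ACDFGW}. Equality forces $s=\frac12$, and then $\frac{n+1}{n-1}$ is the Serrin exponent of the codimension.

This case was solved in \cite{CD} by constructing a radial profile and then gluing it along $\Sigma$. Each step requires a weighted linear theory and a contraction argument. We keep the two-term \emph{Ansatz} of \cite{CD} but insert it in the integral equation. That equation preserves order, so the classical method of sub- and supersolutions applies, and neither an exact profile nor a linear theory is required.

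\section{Main results}\label{sec:results}

\subsection{Classification of local behavior}
A singularity is \emph{removable} if $u$ extends continuously to the origin and solves the equation in $B_1$ in the sense of distributions. Set
\begin{equation}\label{eq:c}
c_0=\Bigl(\frac m\kappa\Bigr)^m>0,\qquad c_1=-m(m+1)\frac\beta\kappa\,c_0<0.
\end{equation}

\begin{thm}[Exact local behavior]\label{thm:main}
Let $u\in C^2(B_1\setminus\{0\})\cap L^1_{2s}$ solve \eqref{eq:LES}, with $u>0$ in $B_1\setminus\{0\}$. Then either the singularity is removable, or there is $c_2=c_2(u)\in\R$ such that
\[
u(x)=\frac1{|x|^{\alpha}t^{m}}
\left(c_0+c_1\frac{\log t}{t}+\frac{c_2}t+O\Bigl(\frac{\log^2t}{t^2}\Bigr)\right)
\qquad\text{as }t=\log\frac1{|x|}\to+\infty.
\]
\end{thm}

No sign is imposed outside $B_1$. The condition $u\in L^1_{2s}$ is what defines $\Ds u$, and outside $B_1$ it is weaker than the finiteness of the Poisson integral assumed in \cite[Theorem~4.1]{CD}. There the last two terms are replaced by $O(1/t)$; the form above is from \cite[Theorem~1.1]{LX}.

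\begin{remark}
The value of $c_1$ in \eqref{eq:c} agrees with \cite[(1.6)]{LX} and \cite[(8.2)]{CD}. The formula in \cite[Remark~5.1]{CD} needs a correction. In place of $\beta=\cK[1]$ (see Lemma~\ref{lem:K}), it has only the part of this integral over $\{|y|>|x|\}$. The omitted part vanishes for $s=1$. For $s<1$ it is positive, because $|x-y|^{-\alpha}$ is then strictly subharmonic.
\end{remark}

\subsection{Yamabe metrics with singularity of critical dimension}

\begin{thm}[{\cite[Theorem~4.5]{CD}}]\label{thm:Yamabe}
Let $n=2k+1\ge3$, let $\Sigma\subset\R^n$ be a smooth compact $k$-dimensional submanifold without boundary, and let $d$ be the distance to $\Sigma$. Then \eqref{eq:Yamabe} has a smooth positive solution with
\[
u=\frac{c_0+o(1)}{d^{k}(\log\frac1d)^{k}}\quad\text{as }d\to0,
\qquad c\,d^{1-n}\le u\le Cd^{1-n}\quad\text{for large }d,
\]
where $c_0$ corresponds to $N=k+1$ and $s=\frac12$. The metric $u^{\frac4{n-1}}|dz|^2$ extends smoothly to the point at infinity and is complete on $\bS^n\setminus\Sigma$.
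\end{thm}

\section{Classification of local behavior}\label{sec:class}

\subsection{Sketch of main ideas}
The function $v=|x|^\alpha u$ equals the mass $M$ inside the radius $|x|$, up to an average of $v^p$ over other scales. That average is negligible unless $v$ is much larger at those scales. To control all of them at once, we fix $r$ and lower a multiple of $\max\{|x|/r,r/|x|\}^\delta$ until it touches $v$. If the contact points do not tend to the origin as $r\to0$, then $v$ decays like a power and the singularity is removable. If they do, the equation at the contact point bounds the multiple by $2M(r)$.

\subsection{Integral formulation}
Let $B=\overline{B}_{1/2}$. The following standard representation is proved in Appendix~\ref{app:rep}.

\begin{lem}\label{lem:rep}
We have $u^p\in L^1(B)$, the equation holds in $B_1$ in the sense of distributions, and there is $h\in C(B)$ such that
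\begin{equation}\label{eq:rep}
u(x)=\gamma\int_B\frac{u(y)^p}{|x-y|^\alpha}\,dy+h(x),\qquad x\in B\setminus\{0\}.
\end{equation}
\end{lem}

Put $v=|x|^\alpha u$ in $B\setminus\{0\}$ and $v=0$ outside $B$. Define
\[
M(r)=\gamma\int_{B_r}v^p\frac{dy}{|y|^N},\qquad
\cK[f](x)=\gamma\int_{\R^N}\left(\frac{|x|^\alpha}{|x-y|^\alpha}-\one{|y|<|x|}\right)f(y)\frac{dy}{|y|^N}.
\]
Since $u^p=|y|^{-N}v^p$ in $B$, we have $M(r)\to0$ as $r\to0$, and \eqref{eq:rep} reads
\begin{equation}\label{eq:v}
v(x)=M(|x|)+\cK[v^p](x)+O(|x|^\alpha),\qquad x\in B\setminus\{0\}.
\end{equation}
We compare scales by means of $D_r(x)=\max\{|x|/r,\,r/|x|\}$.

\begin{lem}\label{lem:K}
Let $0\le a<\min\{1,\alpha\}$ and $r>0$. If $|f|\le D_r^a$, then $|\cK[f]|\le C_aD_r^a$. Moreover, $\cK[1]=\beta$.
\end{lem}

\begin{proof}
The operator commutes with rotations and dilations, and $D_r(y)\le D_r(x)D_{|x|}(y)$. So it suffices to take $|x|=r=1$. Then the bracket in the definition of $\cK$ is locally integrable, $O(|y|)$ at the origin and $O(|y|^{-\alpha})$ at infinity. This gives the bound. By the same invariance $\cK[1]$ is a constant, which is computed in Appendix~\ref{app:beta}.
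\end{proof}

\subsection{Vanishing at the origin}
We use the usual selection of points from blow-up analysis; compare \cite{PQS} and, at the Serrin exponent, \cite{MZ,LX}.

\begin{lem}\label{lem:small}
We have $v(x)\to0$ as $x\to0$.
\end{lem}

\begin{proof}
Suppose that $v(z_j)\ge b^\alpha$ for some $b>0$ and $z_j\to0$. Let $d_j(x)=\frac12|z_j|-|x-z_j|$, let $y_j$ maximize $d_ju^{1/\alpha}$ on the ball $\{d_j\ge0\}$, and put $\ell_j=u(y_j)^{-1/\alpha}$. Comparison with $z_j$ gives $d_j(y_j)\ge b\ell_j/2$, so $\ell_j\to0$.

Fix $0<\theta<b/4$. On $B_{\theta\ell_j}(y_j)$ we have $d_j\ge d_j(y_j)/2$, hence $u^p\le(2/\ell_j)^N$. Evaluate \eqref{eq:rep} at $y_j$, multiply by $\ell_j^\alpha$ and split off this ball:
\[
1\le C\theta^{2s}
+\gamma\int_B\min\Bigl\{\frac1\theta,\frac{\ell_j}{|y_j-y|}\Bigr\}^\alpha u(y)^p\,dy+C\ell_j^\alpha,
\]
with $C$ independent of $\theta$ and $j$. As $y_j\to0$, the integral tends to zero by dominated convergence. For small $\theta$ this is a contradiction.
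\end{proof}

\subsection{The contact point}
Fix $\delta>0$ with $(2p-1)\delta<\min\{1,\alpha\}$. For $0<r<\frac12$, let
\[
w_r=W(r)D_r^\delta,\qquad W(r)=\max_{B\setminus\{0\}}\frac{v}{D_r^\delta}.
\]
By Lemma~\ref{lem:small} the maximum is attained, say at $x_r$. Thus $v\le w_r$, with equality at $x_r$. Majorants of this kind are familiar from P\'olya peaks \cite{DS} and frequency envelopes \cite{Tao}.

For a fixed $x_*\in\partial B$ and any $x\ne0$,
\begin{equation}\label{eq:floor}
w_r(x)\ge W(r)(|x|/r)^\delta=w_r(x_*)(2|x|)^\delta\ge v(x_*)|x|^\delta.
\end{equation}

\begin{lem}[Main estimate]\label{lem:key}
For all $0<r<\frac12$ and $x\ne0$,
\begin{equation}\label{eq:key}
|v(x)-M(r)|\le Cw_r(x)^p.
\end{equation}
\end{lem}

\begin{proof}
Let $x\in B$. Since $v^p\le w_r^p$, Lemma~\ref{lem:K} gives $|\cK[v^p](x)|\le Cw_r(x)^p$, and polar coordinates give
\[
|M(|x|)-M(r)|\le\kappa W(r)^p\int_1^{D_r(x)}\rho^{p\delta-1}\,d\rho\le Cw_r(x)^p.
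\]
Also $|x|^\alpha\le Cw_r(x)^p$ by \eqref{eq:floor}. Now use \eqref{eq:v}. If $x\notin B$, the left hand side is at most $M(\frac12)$, while $w_r(x)\ge c$ by \eqref{eq:floor}.
\end{proof}

\begin{prop}\label{prop:alt}
Either the singularity is removable, or $W(r)\le2M(r)$ for all small $r$.
\end{prop}

\begin{proof}
Suppose that $x_r\to0$ as $r\to0$. At the contact point, \eqref{eq:key} gives
\[
v(x_r)\le M(r)+Cv(x_r)^p.
\]
Since $v(x_r)\to0$, we obtain $W(r)\le v(x_r)\le2M(r)$ for small $r$.

Otherwise $|x_r|\ge c$ along a sequence $r\to0$. For such $r<\min\{c,|x|\}$,
\[
v(x)\le w_r(x)=v(x_r)\bigl(|x|/|x_r|\bigr)^\delta\le C|x|^\delta,
\]
so this bound holds for every $x$. Now, whenever $v\le C|x|^a$ with $a>0$, \eqref{eq:rep} yields
\[
u(x)\le C+C\int_B|x-y|^{-\alpha}|y|^{pa-N}\,dy.
\]
If $pa<\alpha$, scaling gives $v\le C|x|^{pa}$. If $pa>\alpha$, then $u$ is bounded. Starting from any $a\in(0,\delta]$ such that no $p^ja$ equals $\alpha$, we reach the second case in finitely many steps. Then \eqref{eq:rep} extends $u$ continuously to the origin.
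\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume that the singularity is not removable. Let $r$ be small and write $M=M(r)$. By Proposition~\ref{prop:alt}, $v\le w_r\le2MD_r^\delta$. Hence \eqref{eq:key} and the mean value theorem give
\[
|v^p-M^p|\le CM^{2p-1}D_r^{(2p-1)\delta}\qquad\text{in }\R^N\setminus\{0\}.
\]
Moreover, $r^\alpha\le CM^{2p-1}$ by \eqref{eq:floor}. Therefore \eqref{eq:v} and Lemma~\ref{lem:K} yield
\begin{equation}\label{eq:vM}
v=M+\beta M^p+O(M^{2p-1})\qquad\text{on }\partial B_r.
\end{equation}

Insert this in the identity $rM'(r)=\kappa\fint_{\partial B_r}v^p$. For $Z(t)=M(e^{-t})^{-1/m}$, the result is
\[
Z'=\frac\kappa m\Bigl(1+\frac{p\beta}{Z}+O(Z^{-2})\Bigr).
\]
Since $Z\to+\infty$, we have $Z/t\to\kappa/m$, and so $(Z-p\beta\log Z)'=\frac\kappa m+O(t^{-2})$. Integrating, we find $b\in\R$ such that
\[
Z=\frac\kappa m\,t+p\beta\log t+b+O\Bigl(\frac{\log t}t\Bigr).
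\]
Finally, \eqref{eq:vM} says that $v=Z^{-m}(1+\beta/Z+O(Z^{-2}))$. The binomial expansion and $mp=m+1$ give the asserted formula, with the constants \eqref{eq:c}. \qed

\section{Singular Yamabe metrics: Proof of Theorem~\ref{thm:Yamabe}}\label{sec:Yamabe}

In this section $s=\frac12$ and $N=k+1$, so that $\alpha=m=k$ and $p=\frac{n+1}{n-1}$. Let $I=(-\Delta_{\R^n})^{-1/2}$, with kernel $\gamma_n|z|^{-2k}$, where $\gamma_n=\Gamma(k)/(2\pi^{k+1})$. We will solve $u=I[u^p]$.

The statement is invariant under $u\mapsto\lambda^ku(\lambda\,\cdot)$, so we may assume that $\{d<2\}$ is a tubular neighborhood of $\Sigma$. Write
\[
t=\log\frac1d,\qquad \omega=d^{\frac12-k}\one{d<1}+d^{-2k}\one{d\ge1}.
\]

\subsection{Fermi coordinates}
Let $f\ge0$ be a function on $\R$ that vanishes on $(-\infty,0]$, with $\|f\|:=\|f\|_{L^1}+\|f\|_{L^\infty}<\infty$. Put $f_*(y)=f(\log\frac1{|y|})$ on $\R^N$. For $|x|=e^{-t}$, define
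\begin{equation}\label{eq:P}
\cP f(t)=\gamma\int_{\R^N}\frac{|x|^k}{|x-y|^k}f_*(y)\frac{dy}{|y|^N}
=\kappa\int_t^\infty f+\cK[f_*](x).
\end{equation}
By Lemma~\ref{lem:K}, $0\le\cP f\le C\|f\|$.

\begin{lem}\label{lem:Fermi}
The function $F=d^{-N}f(t)$ satisfies
\[
\bigl|I[F]-d^{-k}\cP f(t)\one{d<1}\bigr|\le C\|f\|\,\omega\qquad\text{in }\R^n\setminus\Sigma.
\]
\end{lem}

\begin{proof}
Each normal disc of $\Sigma$ carries a mass of at most $C\|f\|$. Hence
\begin{equation}\label{eq:mass}
\int_{B_\rho(z)}F\le C\|f\|\min\{\rho,1\}^k\qquad\text{for all }z\in\R^n,\ \rho>0.
\end{equation}
Fix a small $r_0=r_0(\Sigma)$ and let $r=d(z)$. If $r\ge r_0$, then $F\le C\|f\|$ on $B_{r_0/2}(z)$. As $F$ is supported in $\{d\le1\}$ and has mass at most $C\|f\|$, we get $I[F](z)\le C\|f\|r^{-2k}$. Thus both terms are $O(\|f\|\omega)$.

Let $r<r_0$. Take Fermi coordinates $\Phi(\xi,y)$, $(\xi,y)\in\R^k\times\R^N$, centered at the point of $\Sigma$ nearest to $z$. We arrange that $D\Phi(0)$ is an isometry, $d(\Phi(\xi,y))=|y|$ and $z=\Phi(0,x)$. Since $\int_{\R^k}(1+|\xi|^2)^{-k}d\xi=\pi^{k/2}\Gamma(\frac k2)/\Gamma(k)=\gamma/\gamma_n$, the flat version of $I[F](z)$ is
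\[
\gamma_n\int_{\R^N}\int_{\R^k}\frac{|y|^{-N}f_*(y)}{(|\xi|^2+|x-y|^2)^k}\,d\xi\,dy=r^{-k}\cP f(t).
\]

Let $Q$ be the ball of radius $\sqrt r$ about $(0,x)$. On $Q$, the map $\Phi$ changes distances and volumes by factors $1+O(\sqrt r)$, uniformly in $z$, and $\Phi(Q)\supset B_{\sqrt r/2}(z)$. So the contributions of $Q$ and $\Phi(Q)$ to the two integrals differ by at most $C\|f\|r^{\frac12-k}$.

For their complements we use dyadic annuli and the mass bound $C\|f\|\rho^k$ from \eqref{eq:mass}, which also holds in the flat case. Each complement contributes at most
\[
C\|f\|\sum_{j\ge0}(2^j\sqrt r)^{-k}\le C\|f\|r^{-\frac k2}\le C\|f\|r^{\frac12-k}.\qedhere
\]
\end{proof}

\subsection{Error estimates}
For large $T$, define
\[
V_\pm(\tau)=c_0\tau^{-k}+c_1\tau^{-k-1}\log\tau\pm\tau^{-k-\frac32},
\qquad U_\pm=d^{-k}V_\pm(T+t)\one{d<1}\ge0.
\]

\begin{lem}\label{lem:error}
There is $A>0$ such that, for all large $T$,
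\[
I[U_+^p]\le U_++AT^{-k}\omega,\qquad I[U_-^p]\ge U_--AT^{-k}\omega.
\]
\end{lem}

\begin{proof}
Since $\kappa c_0^{p-1}=k$, the binomial expansion gives
\[
\kappa V_\pm^p=kc_0\tau^{-k-1}+(k+1)\bigl(c_1\tau^{-k-2}\log\tau\pm\tau^{-k-\frac52}\bigr)+O(\tau^{-k-3}\log^2\tau).
\]
Consequently,
\begin{equation}\label{eq:V}
\kappa\int_\tau^\infty V_\pm^p+\beta V_\pm(\tau)^p
=V_\pm(\tau)\mp\frac{\tau^{-k-\frac32}}{2k+3}+O(\tau^{-k-2}\log^2\tau),
\end{equation}
because the coefficient $\frac{c_1}{k+1}+\frac{k\beta c_0}\kappa$ of $\tau^{-k-1}$ vanishes by \eqref{eq:c}.

We have $U_\pm^p=d^{-N}f(t)$, where $f(t)=V_\pm(T+t)^p\one{t>0}$ and $\|f\|\le CT^{-k}$. Fix $t>0$ and let $\tau=T+t$. For $\sigma>0$,
\[
|f'(\sigma)|\le C(T+\sigma)^{-k-2}\le C\tau^{-k-2}(1+|\sigma-t|)^{k+2},
\]
while for $\sigma\le0$ we have $f(\sigma)=0$ and $|\sigma-t|\ge t$. It follows that
\[
|f(\sigma)-f(t)|\le C\bigl(\tau^{-k-2}+T^{-k}e^{-t/2}\bigr)e^{|\sigma-t|/2},\qquad\sigma\in\R.
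\]
By \eqref{eq:P} and Lemma~\ref{lem:K} with $a=\frac12$, $\cP f(t)$ equals the left hand side of \eqref{eq:V} up to $O(\tau^{-k-2}+T^{-k}e^{-t/2})$. For large $T$, the signed term in \eqref{eq:V} dominates the errors of order $\tau^{-k-2}\log^2\tau$. Hence
\[
\pm\bigl(\cP f(t)-V_\pm(\tau)\bigr)\le CT^{-k}e^{-t/2},
\]
and Lemma~\ref{lem:Fermi} completes the proof.
\end{proof}

\subsection{Monotone iteration}
Let
\[
\overline u=U_++2AT^{-k}\omega,\qquad\underline u=\max\{U_--2AT^{-k}\omega,\,0\}.
\]
Then $\underline u\le U_-\le U_+\le\overline u\le CT^{-k}\min\{d^{-k},d^{-2k}\}$. By the mean value theorem, both $\overline u^p-U_+^p$ and $U_-^p-\underline u^p$ are at most
\[
2pAT^{-k}\omega\,\overline u^{1/k}\le CT^{-k-1}\bigl(d^{\frac12-N}\one{d<1}+d^{-n-1}\one{d\ge1}\bigr).
\]
The potential of the last bracket is at most $C\omega$. For the first summand, apply Lemma~\ref{lem:Fermi} to $f=e^{-t/2}\one{t>0}$, for which $\cP f\le Ce^{-t/2}$ by Lemma~\ref{lem:K}. The second summand is $O((1+|z|)^{-n-1})$, so its potential is $O((1+|z|)^{1-n})$.

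Fix $T$ so large that the resulting error $CT^{-k-1}\omega$ is at most $AT^{-k}\omega$. Lemma~\ref{lem:error} and $I[\underline u^p]\ge0$ then give
\[
\underline u\le I[\underline u^p]\le I[\overline u^p]\le\overline u.
\]
Thus the sequence $u_0=\underline u$, $u_{j+1}=I[u_j^p]$ increases to a solution of $u=I[u^p]$ with $\underline u\le u\le\overline u$.

\subsection{Conclusion}
The barriers give the behavior near $\Sigma$, the upper bound at infinity and $u^p\in L^1(\R^n)$. Since $u\not\equiv0$, the integral equation gives $u>0$ and the lower bound at infinity.

Recall the interior estimates for the Riesz potential of $F\in L^1(\R^n)$ (see \cite[Chapter~V]{Stein}, \cite[Section~2]{Silvestre}). For $0<\theta<1$, $I[F]$ is locally $C^{0,\theta}$ where $F$ is locally bounded, and locally $C^{j+1,\theta}$ where $F$ is locally $C^{j,\theta}$. By induction, $u$ is smooth off $\Sigma$, and it solves \eqref{eq:Yamabe}.

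The Kelvin transform of $u$ about a point outside $\Sigma$ solves the same integral equation. Near that point it is bounded above and away from zero, hence smooth. So the metric extends smoothly to infinity. Near $\Sigma$ its length element is $u^{1/k}|dz|\ge c|dz|/(d\log\frac1d)$. Since $d$ is $1$-Lipschitz and $\int_0^{1/2}\frac{dr}{r\log(1/r)}=\infty$, the metric is complete on $\bS^n\setminus\Sigma$. \qed

\appendix

\section{The integral representation}\label{app:rep}

We use the test function method of Baras and Pierre \cite{BP} with the convexity inequality of C\'ordoba and C\'ordoba \cite{CC}. See \cite[Section~2]{LX} for all orders.

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Fix an even $\eta\in C_c^\infty(B_1,[0,1])$ with $\eta=1$ on $B$, and let $\eta_\eps=\eta(\cdot/\eps)$ for $\eps<\frac12$. The exponent conjugate to $p$ is $q=\frac N{2s}$, and $\|\Ds\eta_\eps\|_{L^q}$ does not depend on $\eps$.

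\medskip\noindent\textbf{Step 1: Integrability.}
Test the equation with $\phi^j$, where $\phi=\eta-\eta_\eps$ and $j\ge q$ is an integer. In $B_1$ we use $u>0$ and $\Ds\phi^j\le j\phi^{j-1}\Ds\phi$, which follows from the convexity of the $j$-th power. Outside $B_1$ we use $|\Ds\phi^j|\le C|x|^{-N-2s}$. As $(j-1)p\ge j$, H\"older's inequality gives
\[
\int_{B_1}u^p\phi^j=\int_{\R^N}u\,\Ds\phi^j\le C+C\Bigl(\int_{B_1}u^p\phi^j\Bigr)^{1/p}.
\]
Letting $\eps\to0$, we obtain $u^p\in L^1(B)$.

\medskip\noindent\textbf{Step 2: The equation across the origin.}
For $\zeta\in C_c^\infty(B_1)$, scaling gives
\[
|\Ds(\zeta\eta_\eps)|\le C_\zeta\,\eps^N(\eps+|x|)^{-N-2s},
\]
which is bounded in $L^q$. Hence $\limsup_{\eps\to0}\int|u\,\Ds(\zeta\eta_\eps)|\le C_\zeta\|u\|_{L^p(B_\rho)}$ for every $\rho\in(0,\frac12)$, and so the limit is zero. Testing with $\zeta(1-\eta_\eps)$ shows that the equation holds in $B_1$.

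\medskip\noindent\textbf{Step 3: The remainder.}
Let $E=\gamma|x|^{-\alpha}$. The function $H=u-E*(u^p\mathbf 1_{B_{3/4}})\in L^1_{2s}$ is $s$-harmonic in $B_{3/4}$ in the sense of distributions. We recall why it is continuous on $B$. We have $\Ds(\eta_{1/8}E)=\delta_0-G$, where $G=\Ds((1-\eta_{1/8})E)$ is smooth and even. As $\eta_{1/8}E$ has compact support, $G=O(|x|^{-N-2s})$. Testing with $(\eta_{1/8}E)*\zeta$ for $\zeta\in C_c^\infty(B_{5/8})$ gives $H=G*H$ a.e.\ in $B_{5/8}$, and $G*H$ is continuous.

Let $h=G*H+E*(u^p\mathbf 1_{B_{3/4}\setminus B})$, which is continuous since the last density is bounded. Then \eqref{eq:rep} holds a.e., and hence everywhere in $B\setminus\{0\}$, where both sides are continuous.
\end{proof}

\section{The constant \texorpdfstring{$\beta$}{beta}}\label{app:beta}

For $|x|=1$ and $0<a<\alpha$, the composition formula for Riesz kernels \cite[Chapter~V]{Stein} gives
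\[
\cK[|\cdot|^a](x)+\frac\kappa a
=\gamma\int_{\R^N}\frac{|y|^{a-N}}{|x-y|^\alpha}\,dy=\frac{\Lambda(a)}a,
\qquad
\Lambda(a)=2^{1-2s}\frac{\Gamma(1+\frac a2)\Gamma(\frac{\alpha-a}2)}{\Gamma(s+\frac a2)\Gamma(\frac{N-a}2)}.
\]
Here $\Lambda(0)=\kappa$. Letting $a\to0$ by dominated convergence, we get $\cK[1]=\Lambda'(0)$. Logarithmic differentiation shows that this is \eqref{eq:beta}.

\end{document}
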